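# A short proof of Wilson's theorem on symplectic deformations of Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that the general Kähler cone of a Calabi–Yau threefold is a symplectic deformation invariant. His proof classifies the exceptional surfaces of extremal contractions and deforms the complex structure case by case. We count the contracted rational curves of least degree on the given threefold, without deforming it. The key step is a positivity lemma for singular one-parameter families of rational curves. It follows from a local calculation in two variables and a parity argument.

## 1. Introduction

### Wilson's theorem

Let $X$ be a Calabi–Yau threefold: a smooth complex projective threefold with trivial canonical bundle and $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$. Let $\mathcal K\subset H^2(X,\mathbb R)$ be its Kähler cone. A *wall* is a codimension one face of $\overline{\mathcal K}$ not contained in the cubic cone $\{D^3=0\}$.

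The cone and contraction theorems give the following standard picture [Ka, W92]. The cone $\overline{\mathcal K}$ is locally rational polyhedral where $D^3>0$. Each wall is $\overline{\mathcal K}\cap R^\perp$ for an extremal ray $R$ of curve classes. A birational morphism $\phi:X\to\overline X$ contracts exactly the curves in $R$. Either $\phi$ contracts finitely many curves (Type I), or its exceptional locus is a prime divisor $E$ with $-E$ relatively ample. In the latter case $\phi(E)$ is a point (Type II) or a curve (Type III).

A conic bundle over a smooth curve $C$ is *quasi-ruled* if its normalization is a $\mathbb P^1$-bundle over an unramified cover of $C$. It is *elliptic quasi-ruled* if moreover $C$ has genus one.

Let $J'$ be an almost complex structure tamed by a symplectic form. A class is *$J'$-effective* if it is a positive integral combination of classes of $J'$-holomorphic spheres. Consider the classes $D$ with $D^3>0$ that are positive on all nonconstant such spheres. The Kähler cone $\mathcal K(J')$ is the connected component of this set containing the classes of taming forms.

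The *general Kähler cone* of $X$ is the Kähler cone of a very general small complex deformation. Let $\mathcal S$ be the connected component of the space of symplectic forms on $X$ that contains the Kähler forms.

**Theorem W** (Wilson [W97], Main Claim and Theorems 1–3).

*(0) Every wall that does not correspond to the contraction of an elliptic quasi-ruled surface to a curve is defined by a class $A\in H_2(X,\mathbb Z)$ that is $J'$-effective for every $J'$ tamed by a form in $\mathcal S$.*

*(1) If $X$ contains no elliptic quasi-ruled surface, then $\mathcal K(J')\subset\mathcal K$ for every $J'$ tamed by a form in $\mathcal S$.*

*(2) Calabi–Yau threefolds that are symplectic deformations of each other have the same general Kähler cone.*

*(3) If $X$ contains no elliptic quasi-ruled surface, then $\mathcal K=\{[\omega]:\omega\in\mathcal S\}$.*

### Previous work

Wilson's is the only proof I know. Extending work of Ruan [Ru], he finds a nonzero Gromov–Witten invariant on each wall in (0). He uses:

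- versal deformations and simultaneous resolution of Du Val singularities, to split curves into $(-1,-1)$-curves;
- the classification of non-normal del Pezzo surfaces [Re], and Gross's theorem that a Type II divisor can be smoothed by deforming its neighbourhood [Gr];
- a long local analysis proving that a Type III divisor is a conic bundle over a smooth curve;
- Hodge theory and unobstructedness, to deform Type III contractions to simpler ones;
- patching of almost complex structures, and a cobordism argument of Ruan.

The sequel [W99] builds on this work to compute the invariants for Types I and III.

### What is new

We keep Wilson's strategy of finding a nonzero invariant, but need none of the five steps above.

Fix a wall and its ray $R$. Let $M$ be the moduli space of unmarked genus zero stable maps with class in $R$, of the least degree for which such maps exist. (The proof shows in each case that $R$ contains rational curves.) By extremality and minimality, each map has domain $\mathbb P^1$ and is birational onto its image. So $M$ is a projective scheme whose points are rational curves in $X$. Its virtual dimension is zero. Put
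$$n=\deg\,[M]^{\rm vir}.$$

**Theorem A.** *One of the following holds:*

- *$n>0$;*
- *$n=-2$, $\phi$ has Type III, and $E$ is a $\mathbb P^1$-bundle over $\mathbb P^1$;*
- *$n=-4$, $\phi$ has Type II, and $E$ is a quadric surface;*
- *$n=0$, $\phi$ has Type III, and $E$ is elliptic quasi-ruled.*

The contribution is the direct proof of this statement, and in particular Lemma 2. That lemma treats the two hardest cases, degenerate Type III divisors and non-normal del Pezzo surfaces, by one argument. No result of [W97] or [W99] is used.

## 2. Tools, and the reduction to Theorem A

We use three general facts about virtual classes. None of them asserts that any invariant is nonzero. Write $\pi$ for a universal curve and $f$ for its universal map, also after base change.

**(V1) Symplectic invariance.** For $A\ne0$, the number $\mathrm{GW}_A=\deg[\overline M_{0,0}(X,A)]^{\rm vir}$ equals the symplectic Gromov–Witten invariant [S2]. That invariant can be computed with any tamed almost complex structure and is unchanged by symplectic deformation [S1]. Hence, if $\mathrm{GW}_A\neq0$, then $A$ is $J'$-effective for every $J'$ tamed by a form in $\mathcal S$.

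**(V2) The construction** [LT, BF]. Represent the deformation complex $R\pi_*[T_\pi\to f^*T_X]$ by a map $F_0\to F_1$ of vector bundles on $M$. They have equal rank. The class $[M]^{\rm vir}$ is the intersection of the zero section with a cone $\mathcal C\subset F_1$ of pure dimension $\operatorname{rk}F_1$.

Near a point with tangent space of dimension $t$, the scheme $M$ is the zero scheme of a map $s:(\mathbb C^t,0)\to\mathbb C^t$. After splitting off a trivial summand, $F_0\to F_1$ is $ds|_M$ and $\mathcal C$ is the normal cone of $M$. This cone is the limit of the graphs of $s/\varepsilon$ as $\varepsilon\to0$ [Fu, Remark 5.1.1].

**(V3) Siebert's formula** [S3, §4]. The virtual class of a perfect obstruction theory on a projective scheme $M$ depends only on $M$ and the class $F_0-F_1\in K^0(M)$.

**Lemma 1.** *If $M$ is finite and nonempty, then $n>0$.*

*Proof.* By dimension, each component of $\mathcal C$ is a whole fibre of $F_1$. It contributes its multiplicity, which is positive. ∎

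**Proof that Theorem A implies Theorem W.** The number $n$ is a finite sum of invariants $\mathrm{GW}_A$ with $A$ in $R$. So Theorem A and (V1) give (0).

Suppose that $X$ contains no elliptic quasi-ruled surface, and put
$$\Theta=\{D: D^3>0,\ \text{and }D\cdot A>0\text{ whenever }\mathrm{GW}_A\ne0\}.$$
If $\omega\in\mathcal S$ tames $J'$, then $[\omega]\in\mathcal K(J')\subset\Theta$ by (V1). A boundary point of $\mathcal K$ with $D^3>0$ lies on a wall, so it is not in $\Theta$, by Theorem A. Thus every connected subset of $\Theta$ that meets $\mathcal K$ lies in $\mathcal K$. Applied to $\{[\omega]:\omega\in\mathcal S\}$, this gives (3). Applied next to $\mathcal K(J')$, it gives (1).

For (2) we use, as Wilson does, the earlier result that a very general deformation contains no elliptic quasi-ruled surface [W92]. Replace both threefolds by very general small deformations. This does not change $\mathcal S$, because taming is an open condition and the forms taming a given structure form a convex set. Now apply (3) to both. ∎

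## 3. One-parameter families

Throughout this section we assume:

**(H)** *Every curve $\ell$ in $M$ is smooth, and its normal bundle satisfies $h^0(N_\ell)\le2$.*

The deformation complex is then $R\pi_*N$, where $N=f^*T_X/T_\pi$, and $T_\ell M=H^0(N_\ell)$. Since $N$ has rank two and $\det N\cong\omega_\pi$, we have $N\cong N^\vee\otimes\omega_\pi$. Serre duality gives the familiar isomorphism
$$\operatorname{coker}(F_0\to F_1)\cong\operatorname{coker}(F_1^\vee\to F_0^\vee)=\Omega_M. \tag{3.1}$$
The idea of studying the components of $\mathcal C$ using this symmetry comes from Behrend [Be], though we do not need his theorem.

**Lemma 2.** *Suppose that $\dim M=1$, that $M$ has exactly one irreducible component $\Gamma$ of dimension one, and that $M$ is smooth at a general point of $\Gamma$. If $M$ is singular at some point of $\Gamma$, then $n>0$.*

*Proof.* Let $\nu:B\to\Gamma\subset M$ be the normalization, and $g$ its genus. Let $r_q$ be the order of vanishing of $d\nu$ at $q\in B$. Then $\nu^*\Omega_M$ modulo torsion is the line bundle $Q=\Omega_B(-\sum r_q\,q)$.

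*Step 1: the components of the cone.* Over the smooth locus of $M$, the cone $\mathcal C$ is the subbundle $\ker(F_1\to\Omega_M)$. So its component over $\Gamma$ is the birational image of $\ker(\nu^*F_1\to Q)$, and contributes $\deg Q$ to $n$. Every other component is a whole fibre of $F_1$. Writing $m_p\ge0$ for the multiplicity of the fibre over $p$, we get
$$n=2g-2-\sum_q r_q+\sum_p m_p. \tag{3.2}$$

*Step 2: local equations.* Let $p\in\Gamma$ be a singular point of $M$. By (H) its tangent space has dimension two. So near $p$, the scheme $M$ is cut out in $\mathbb C^2$ by
$$s=(ua,\,ub),$$
where $u(x,y)=0$ is the reduced equation of $\Gamma$. The functions $a,b$ are coprime, because $M$ is generically reduced along $\Gamma$ and contains no other curve. Along $\Gamma$,
$$ds=(a\,du,\ b\,du). \tag{3.3}$$

We claim that $a(p)=b(p)=0$. Otherwise $M=\Gamma$ as schemes near $p$, and $(v_1,v_2)\mapsto av_2-bv_1$ maps $\operatorname{coker}ds$ onto $\mathcal O_M$. By (3.1) this is a vector field on $M$ that is nonzero at $p$. Its flow moves $p$, which is impossible for an isolated singular point.

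A function vanishing at $p$ has order at least $r_q+1$ at each $q$ over $p$. Hence
$$\alpha_q:=\min(\operatorname{ord}_q a,\operatorname{ord}_q b)\ \ge\ r_q+1. \tag{3.4}$$

*Step 3: the multiplicity.* Since $\mathcal C$ is the limit of the graphs of $s/\varepsilon$, the number $m_p$ counts the solutions of $s=\varepsilon v$ that tend to $p$, for general $v\in\mathbb C^2$. Choose linear coordinates on the target with $v=(0,1)$. Then $a$ is a general member of the pencil spanned by $a,b$, and the equations become $a=0$, $ub=\varepsilon$. In terms of local intersection numbers,
$$m_p=(a\cdot u)_p+(a\cdot b)_p\ \ge\ \sum_{q\mapsto p}\alpha_q+1.$$
From now on, sums run over the points $q$ lying over singular points of $M$. At all other points $r_q=0$. So (3.2) gives
$$n\ \ge\ 2g-1+\sum_q(\alpha_q-r_q). \tag{3.5}$$
The sum is positive by (3.4). It remains to show that it is even.

*Step 4: parity.* Let $\gamma_q$ be the order of the pole at $q$ of the generator $dx/u_y=-dy/u_x$ of the dualizing sheaf $\omega_\Gamma$. Then
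$$\min(\operatorname{ord}_q u_x,\operatorname{ord}_q u_y)=r_q+\gamma_q,\qquad \sum\gamma_q=2p_a(\Gamma)-2g.$$
By (3.1) and (3.3), the torsion of $\nu^*\Omega_M$ therefore has length
$$\tau=\sum(\alpha_q+r_q+\gamma_q)\equiv\sum(\alpha_q-r_q)\pmod 2.$$

Let $\pi:S\to B$ be the universal $\mathbb P^1$-bundle and put $D=f_*[S]$. By (3.1), $R^1\pi_*N=\nu^*\Omega_M$ and $\pi_*N=Q^\vee$. Hence
$$\chi(S,N)=-2\deg Q-\tau.$$
On the other hand, Riemann–Roch on $S$ gives $\chi(f^*T_X)=3(1-g)-c_2(X)\cdot D$ and $\chi(T_\pi)=3(1-g)$. Combining this with Riemann–Roch on $X$,
$$\chi(S,N)=-c_2(X)\cdot D=2D^3-12\chi(\mathcal O_X(D)).$$
So $\tau$ is even, and (3.5) gives $n\ge2g+1$. ∎

The simplest singular point is $s=(y^2,2xy)$, a line with an embedded point. It has $m_p=2$. A smooth rational $\Gamma$ with just one such point would contribute $-2+2=0$. Step 4 rules this out.

We now show that when $M$ is smooth along $\Gamma$, the surface is quasi-ruled.

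**Proposition 3.** *Assume (H), that $\phi$ contracts a divisor $E$, and that $M$ is infinite. Assume also:*

**(U)** *Each point of $E$ lies on finitely many curves of $M$, and a very general point lies on at most one.*

*Then either $n>0$, or $E$ is quasi-ruled. In the latter case a connected component of $M$ is a smooth curve $B$, its universal family $f:S\to E$ is the normalization, and one of the following holds:*

*(i) $f$ is an isomorphism, and $E\cdot\ell=-2$ for $\ell\in M$;*

*(ii) $f$ glues a section $\Delta\cong B$ to itself by an involution without fixed points, and $f^*K_E=K_S+\Delta$.*

*Proof.* By (U), the universal curve over $M$ is finite over $E$, so $\dim M=1$. Each one-dimensional component sweeps out $E$, so by (U) there is only one, say $\Gamma$. Let $B$ be its normalization and $S\to B$ the universal $\mathbb P^1$-bundle. The map $f:S\to E$ is finite and birational, so it is the normalization.

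Let $\Delta\subset S$ be the conductor divisor. Then $f$ is an isomorphism away from $\Delta$, and $f^*K_E=K_S+\Delta$. Since $K_E=E|_E$, a fibre $\lambda$ with image $\ell$ satisfies
$$\Delta\cdot\lambda=2+E\cdot\ell\le1.$$
So the horizontal part of $\Delta$ is either zero or a section $\sigma$ of multiplicity one.

*Smoothness and immersion.* Differentiating $f$ in the base direction gives a section of $N_\ell$. It vanishes nowhere exactly when $f$ is an immersion along $\lambda$. In that case $N_\ell\cong\mathcal O\oplus\mathcal O(-2)$, so $M$ is smooth at $\ell$. Conversely, if $M$ is smooth at $\ell$, the section is nonzero and $h^0(N_\ell)=1$, so it vanishes nowhere.

Now $f$ is an immersion at a general point of $\sigma$. Indeed, $f|_\sigma$ is an immersion there, and a local equation of $\sigma$ can be chosen in the conductor, which consists of functions on $E$. So $f$ is an immersion along a general fibre, and $M$ is generically smooth along $\Gamma$.

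By Lemma 2, we may now assume that $M$ is smooth along all of $\Gamma$. Then $B=\Gamma$ and $f$ is an immersion. Locally $E$ is a union of smooth sheets, and on each sheet $\Delta$ is cut out by the product of the equations of the others. In particular, $x\in\Delta$ if and only if $f(x)$ has another preimage.

*The divisor $\Delta$ contains no fibre.* Suppose it contains a fibre $\lambda$. Since $f$ embeds $\lambda$, another component of $\Delta$ has the same image. Distinct fibres have distinct images. So that component is $\sigma$, and $\lambda$ is the only fibre in $\Delta$. The map $\sigma\to f(\lambda)\cong\mathbb P^1$ is unramified, hence an isomorphism. But then $\sigma\cap\lambda$ is the only preimage of its image, a contradiction.

If $\Delta=0$, we have (i). Otherwise $\Delta=\sigma$ is smooth, so exactly two sheets meet, transversally, at each point of $f(\Delta)$. Exchanging them gives an involution $\iota$ of $\Delta\cong B$ without fixed points. The ruling descends to a conic bundle $E\to B/\iota$ whose fibres are all line pairs. This is (ii). ∎

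## 4. Proof of Theorem A for Types I and III

Here the fibres of $\phi$ have dimension at most one, so $R^2\phi_*$ vanishes on coherent sheaves. Also $R^1\phi_*\mathcal O_X=0$ by Grauert–Riemenschneider vanishing. Hence $H^1(\mathcal O_Z)=0$ for every closed subscheme $Z$ supported in a fibre.

Taking $Z$ to be a contracted integral curve $\ell$ shows that $\ell\cong\mathbb P^1$. Taking $Z$ to be its first infinitesimal neighbourhood shows that $H^1(N_\ell^\vee)=0$. So both summands of $N_\ell$ have degree at most $1$. As $\deg N_\ell=-2$, this proves (H).

If $M$ is finite, then $n>0$ by Lemma 1. This includes Type I.

Otherwise $\phi$ has Type III. Each fibre of $E\to\phi(E)$ contains finitely many curves, and these meet each other in finitely many points. So (U) holds. By Proposition 3, we may assume that $E$ is quasi-ruled, with $S\to B$ as described there.

The map $\phi\circ f$ is nonconstant and factors through $B$, so it contracts only the fibres of $S$. Every curve contracted by $\phi$ is therefore the image of a fibre. Thus $M=B$, and (3.1) gives
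$$n=\deg\Omega_B=2g(B)-2.$$
If $g(B)\ge2$, then $n>0$. If $g(B)=1$, then $n=0$ and $E$ is elliptic quasi-ruled. If $g(B)=0$, then $n=-2$, and $E\cong S$ because every involution of $\mathbb P^1$ has a fixed point. ∎

## 5. Proof of Theorem A for Type II

Now $E$ is an integral Gorenstein surface with $-K_E$ ample. Put $k=K_E^2$. We use the standard anticanonical embedding theorem, proved in [HW] for normal surfaces and in [Re, Corollary 4.10] for non-normal ones:

> If $k\ge3$, then $-K_E$ is very ample. If $k=3,2,1$, the anticanonical ring presents $E$ as, respectively, a cubic in $\mathbb P^3$, a quartic in $\mathbb P(1,1,1,2)$, or a sextic in $\mathbb P(1,1,2,3)$.

These hypersurfaces miss the singular points of the ambient space. Indeed, for large $m$ prime to $6$, the system $|-mK_E|$ is free, while every form of degree $m$ vanishes at those points.

### Hypersurfaces

As in [W97, Lemma 2.1], the idea is to vary the equation of $E$. By (V3), we need not vary $X$ with it.

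**Lemma 4.** *If $k\le3$, then $n>0$. If $E\cong\mathbb P^2$, then $n=3$. If $E$ is a quadric, smooth or a cone, then $n=-4$.*

*Proof.* In each case $E=\{h=0\}$ is a hypersurface of some degree $e$ in the smooth locus $P$ of a weighted projective space. We have $K_E=\mathcal O_E(-d)$, with $d=1,3,2$ respectively.

Let $G$ be the space of degree one maps $\mathbb P^1\to P$ modulo reparametrization. It is smooth, since $H^1(f^*T_P)=0$ by the Euler sequence. It carries the vector bundles
$$V=\pi_*f^*\mathcal O(e),\qquad W=R^1\pi_*f^*\mathcal O(-d),$$
and $h$ defines a section of $V$.

Let $M'$ be the space of genus zero stable maps to $X$ with class in $R$ and $E$-degree $-d$. No curve in $R$ has smaller degree. So it suffices to compute the virtual count of $M'$: a nonzero answer shows that $M'$ is nonempty, hence equal to $M$.

Every family of such maps factors through $E$, because $\pi_*f^*\mathcal O_X(E)=0$. So $M'$ is the zero scheme in $G$ of the section $(h,0)$ of $V\oplus W$.

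The virtual tangent bundle of $E$ is independent of the embedding [Fu, B.7.6], so
$$T_X|_E-\mathcal O_E(-d)=T_P|_E-\mathcal O_E(e)\quad\text{in }K^0(E).$$
Applying $R\pi_*f^*$ gives $F_0-F_1=T_G-V-W$ in $K^0(M')$. By (V3), the count is the degree of the localized top Chern class of $V\oplus W$ defined by $(h,0)$.

Suppose that $d=1$, so $W=0$. Let $h$ vary in the connected open set of forms whose hypersurfaces lie in $P$. The zero schemes in $G$ form a proper family, being the spaces of degree one stable maps to these hypersurfaces. So the count is constant [Fu, §10.2]. For general $h$, the hypersurface is a smooth del Pezzo surface of degree at most $3$. It contains a $(-1)$-curve. It has only finitely many rational curves of anticanonical degree one, because a moving rational curve on a smooth surface has anticanonical degree at least two. The zero scheme is thus finite and nonempty, and $n>0$.

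In the other two cases $G=\mathrm{Gr}(2,4)$. Let $U$ be its tautological subbundle. For the plane, $V=U^\vee$ and $W=U\otimes\det U$, so
$$n=\sigma_{11}(\sigma_{11}+2\sigma_1^2)=3.$$
For a quadric, $V=\mathrm{Sym}^2U^\vee$ and $W=\det U$, so
$$n=4\sigma_1\sigma_{11}\cdot(-\sigma_1)=-4.\qquad∎$$

We may now assume that $k\ge4$. Embed $E\subset\mathbb P^m$ by $|-K_E|$. There are two cases.

### The surface contains a line

Then $M$ parametrizes the lines on $E$. By Lemma 1, we may assume that there are infinitely many. We check the hypotheses of Proposition 3.

For (H), let $\mathcal O(c)$ be a summand of $N_\ell$ with $c\ge0$. It maps to zero in $\mathcal O_X(E)|_\ell=\mathcal O(-1)$. So it lies in
$$N_{\ell/E}\subset N_{\ell/\mathbb P^m}=\mathcal O(1)^{\oplus(m-1)}.$$
Hence $c\le1$ and $h^0(N_\ell)\le2$.

For (U), suppose that infinitely many lines pass through one point. They cover $E$ and lie in its projective tangent space at that point. This space has dimension at most $3$, since $E\subset X$. But a surface of degree $k\ge4$ in $\mathbb P^3$ does not have $-K$ ample. (Cones are excluded by embedding dimension in [Gr, W97] as well.)

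Next suppose that two lines pass through a very general point. On a resolution of $E$, their strict transforms $c_1,c_2$ meet. Also $c_i^2\ge0$, since there are only countably many negative curves. Let $L$ be the pullback of $-K_E$. The Hodge index theorem gives the contradiction
$$4=\bigl(L\cdot(c_1+c_2)\bigr)^2\ge k\,(c_1+c_2)^2\ge2k.$$

So Proposition 3 applies. Its case (i) is impossible because $E\cdot\ell=-1$. In case (ii), $B$ has an involution without fixed points, so
$$f^*K_E\cdot\Delta=(K_S+\Delta)\cdot\Delta=2g(B)-2\ge0.$$
This contradicts the ampleness of $-K_E$. Hence $n>0$.

### The surface contains no line

A classical argument (compare [HW] and [Re, 1.2]) shows that $E$ is a plane or a quadric.

A general hyperplane section is an integral curve of arithmetic genus one, so it has at most one singular point. Any curve in $\operatorname{Sing}E$ would therefore be a line. So $E$ has isolated singularities and, being Cohen–Macaulay, is normal.

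On its minimal resolution $Y$ we have $-K_Y=L+Z$, where $L$ is the pullback of $-K_E$ and $Z\ge0$ is exceptional. Every non-exceptional curve $c$ satisfies
$$-K_Y\cdot c\ \ge\ L\cdot c\ \ge\ 2.$$
So $K_Y$ is not nef and $Y$ has no $(-1)$-curve. Thus $Y$ is $\mathbb P^2$ or a $\mathbb P^1$-bundle over a curve.

In the first case $E\cong\mathbb P^2$. In the second, taking $c$ to be a fibre gives $Z\cdot c=0$. So $Z$ is both exceptional and a sum of fibres, and hence is zero. Then $-K_Y=L$ is nef and big, so $Y$ is $\mathbb F_0$ or $\mathbb F_2$, and $E$ is a quadric.

Lemma 4 applies in both cases. This completes the proof of Theorem A, and hence of Theorem W. ∎
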